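# Proving Altermagnetism in Fermi-Hubbard Models for Ultracold Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altermagnets combine compensated collinear order with a momentum-dependent spin splitting. The Hubbard model with alternating diagonal hopping has been proposed as a cold-atom realization, but the evidence for this phase is approximate or numerical, and thermal fluctuations forbid the order unless spin-rotation symmetry is reduced. Here, we prove that an arbitrarily weak easy-axis interaction of long but finite range makes the two-dimensional model a $d$-wave altermagnet at nonzero temperature. The result holds at strong coupling for small, fixed diagonal hopping, and our bound on the ordered moment is independent of the strength of the anisotropy. We determine the spin splitting of the Hubbard bands up to corrections of the order of the superexchange. We also show that a cubic superlattice with only nearest-neighbor hopping and on-site repulsion has an altermagnetic ground state without any anisotropy. Both results use recent theorems on unfrustrated antiferromagnets as input.

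***Introduction.—*** In a conventional collinear antiferromagnet, a translation or an inversion exchanges the two spin sublattices, and both spin species have the same spectrum. In an altermagnet the exchange requires a rotation or a mirror, which allows a spin splitting at zero net magnetization [1]. Establishing this phase in an interacting model thus requires two things: spontaneous order and a nonzero splitting in the ordered state.

Ultracold fermions give access to Hubbard antiferromagnetism in two and three dimensions [2]. Das, Leeb, Knolle, and Knap proposed an optical lattice with alternating diagonal hopping and found a $d$-wave altermagnet in Hartree-Fock theory [3]. Later work refined the phase diagram and included fluctuations numerically [4], and studied the spectra of altermagnetic Mott insulators [5,6]. As noted in Ref. [3], the order at nonzero temperature is an artifact of the approximation, since it violates the Mermin-Wagner theorem [7].

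On the rigorous side, Néel order was recently proved for the ground state of the spin-1/2 square-lattice Heisenberg model [8] and of the strongly coupled Hubbard model with nearest-neighbor hopping [9]. The latter proof uses a bipartite hopping graph, which diagonal hopping destroys. Low-temperature expansions tolerate frustration, but need an Ising anisotropy that dominates the exchange [10]. We know of no proof of altermagnetism in a Hubbard model.

In this work, we give such a proof for the model of Ref. [3] with an anisotropy that may be arbitrarily weak compared with every exchange coupling. We derive an exact sum rule that turns the order into a spin splitting. We then treat a fully spin-symmetric superlattice and obtain an exact signature for trap-expansion experiments.

***The altermagnetic Hubbard model.—*** We consider fermions with spin $s=\pm$ (or $\uparrow,\downarrow$) on a square lattice of $N$ sites,

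$$
H_0=-\sum_{x,y,s}t_{xy}c^\dagger_{xs}c_{ys}+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right)-\mu\sum_x n_x . \tag{1}
$$

The nearest-neighbor hopping is $t$, and $t_\pm=t'(1\pm\delta)$. On sublattice A the hopping is $t_-$ along $(1,1)$ and $t_+$ along $(1,-1)$, and the two are interchanged on sublattice B. We write $\varepsilon_x=+1$ on A and $-1$ on B, $\hat m_x=\varepsilon_xS^z_x$, $M=\sum_x\hat m_x$, and $J=4t^2/U$.

To allow order at temperature $T>0$, we take $H=H_0+H_g$ with

$$
H_g=-\frac{g}{R^2}\sum_{|x-y|\le R}\hat m_x\hat m_y , \tag{2}
$$

where distances are measured in the maximum norm. This Ising term has norm at most $9g/4$ per site. It is invariant under spin flip and all symmetries of the square lattice, so it favors neither Néel state and contains no $d$-wave pattern.

We define the ordered state in the standard way. We add a field $-bM$, take the equilibrium state on an even $L\times L$ torus, and let first $L\to\infty$ and then $b\downarrow0$, along subsequences if necessary. This state is invariant under a spin flip combined with a $\pi/2$ rotation about a plaquette center, or with a bond-bisecting mirror. Hence $\langle\hat m_x\rangle=m$ on every site, and the net magnetization vanishes.

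At strong coupling the spins are governed, in units of $J$, by the checkerboard Heisenberg model

$$
H_S=\sum_{\{x,y\}}\frac{t_{xy}^2}{t^2}\,\mathbf S_x\cdot\mathbf S_y . \tag{3}
$$

Let $m_H$ be its spontaneous staggered magnetization at $T=0$.

**Theorem 1.** *(a) There is $r_0>0$ such that $m_H>0.026$ whenever $|t_\pm|\le r_0t$.*

*(b) Fix $t$ and $t_\pm$, and let $0<m_0<m_H$. There is $c>0$ with the following property. For every $0<\lambda\le1$ and all $U\ge U_0(\lambda)$ there is a finite range $R$ such that, with $g=\lambda J$,*

$$
m\ge m_0\qquad\text{for all }\ 0\le T\le cg,\quad |\mu|\le U/4 .
$$

The window for $\mu$ keeps the chemical potential inside the Mott gap. Some anisotropy is necessary at $T>0$ [7], and the theorem shows that an arbitrarily small amount is sufficient. The bound $m_0$ does not deteriorate as $\lambda\to0$, because the moment is supplied by the superexchange. Part (b) applies at any $t_\pm$ for which the spin model orders.

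The proof is given in the supplemental material. For part (a), we use that $H_S$ is reflection positive despite its frustration. The resulting infrared bound carries the order of the unfrustrated model to nonzero $t_\pm$. Part (b) is a Peierls argument on large boxes, in the spirit of the theory of classical Kac potentials [11]. It uses only the variational principle for the free energy, so the fermion sign problem does not enter.

***Spin splitting.—*** Let $A_s(\mathbf k,\omega)$ be the normalized spectral function of the plane wave $c_{\mathbf ks}$, including particle and hole parts. We measure $\omega$ from the center of the Mott gap, that is, with the $\mu$ term omitted from the time evolution. For $g=0$ and any $U$, $T$, and filling, the method of spectral moments [12] gives

$$
\int d\omega\,\omega^2\,[A_\uparrow-A_\downarrow]=16\,U m\,t'\delta\,\sin k_1\sin k_2 . \tag{4}
$$

Néel order in this lattice therefore always implies a $d$-wave spin splitting, in a metal as well as in an insulator. In the regime of Theorem 1, the anisotropy adds an error $O(Ug)$.

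At strong coupling the spectrum consists of two Hubbard bands near $\pm U/2$. Their mean distance from the gap center is $\Omega_s(\mathbf k)=\int d\omega\,|\omega|A_s(\mathbf k,\omega)$. For the states of Theorem 1 we prove

$$
\Omega_\uparrow(\mathbf k)-\Omega_\downarrow(\mathbf k)=16\,m\,t'\delta\,\sin k_1\sin k_2+O(t^2/U). \tag{5}
$$

Since $m\ge m_0$, the first term stays finite as $U\to\infty$. It is invariant under $\mathbf k\to\mathbf k+(\pi,\pi)$ and thus survives folding into the magnetic Brillouin zone. Together, Theorem 1 and Eq. (5) establish the altermagnetic phase for $t'\delta\ne0$.

Setting $m=1/2$ in Eq. (5) gives the strong-coupling Hartree-Fock splitting. This accounts for the agreement between spectral centroids and Hartree-Fock bands found with dynamical mean-field theory in a related model [6], where the moment is nearly saturated. In two dimensions, spin fluctuations reduce the splitting by the factor $2m$. Equation (5) concerns whole Hubbard bands. The splitting of the spin-polaron peaks at their edges can be much smaller [5,6].

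***Optical lattice without diagonal hopping.—*** In three dimensions we can dispense with both the anisotropy and the diagonal hopping. Consider Eq. (1) at half filling on the cubic lattice, with $\varepsilon_x=(-1)^{x_1+x_2+x_3}$ and

$$
t_{x,x+e_1}=t[1+\eta(-1)^{x_1+x_3}],\qquad t_{x,x+e_2}=t[1+\eta(-1)^{x_2}],\qquad t_{x,x+e_3}=t . \tag{6}
$$

Each layer consists of weakly modulated plaquettes, related to the cluster models of Ref. [13]. The pattern has the symmetry of a cubic optical lattice with the added superlattice potential $V[\sin\pi x_1\cos\pi x_3+\sin\pi x_2]$.

A translation by $a$ preserves Eq. (6) only if $a_1+a_3$ and $a_2$ are even. An inversion $x\to a-x$ does so only if both are odd. Neither exchanges the sublattices. They are exchanged by the mirrors $x_1\to1-x_1$ and $x_2\to1-x_2$, and by the twofold rotation $(x_2,x_3)\to(1-x_2,-x_3)$. Néel order is therefore altermagnetic.

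**Theorem 2.** *There are $\eta_0>0$ and $U_0$ such that, for $0<\eta\le\eta_0$ and $U\ge U_0$, the half-filled ground state has $m\ge0.034$ and*

$$
\int d\omega\,\omega^3\,[A_\uparrow-A_\downarrow]=16\,Um\,\eta^2t^2\sin k_1\sin k_2 . \tag{7}
$$

The long-range order used here is due to Ref. [9]. Our contribution is the altermagnetic pattern and the exact identity (7). Its left side vanishes in every conventional antiferromagnet. The statement is weaker than Eq. (5), because it concerns the spectrum resolved in plane waves. We do not claim that the bands of this model are split after folding into the reduced zone.

***Experimental signatures.—*** Spectral functions are accessible by photoemission in quantum gas microscopes [14]. The anisotropic expansion proposed in Ref. [3] also has an exact counterpart, which needs no hydrodynamic assumption.

Take a finite cloud in the square lattice of Eq. (1), and freeze the hopping until the state has dephased in the occupation basis. This preserves $\langle M\rangle$. Then remove the trap and restore the hopping. The elongation of each spin component along the diagonals is measured by $Q_s=\sum_xx_1x_2\,n_{xs}$. The interactions are diagonal in the occupation basis and drop out of the initial acceleration,

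$$
\frac{d^2\langle Q_s\rangle}{d\tau^2}\bigg|_{\tau=0}=2\sum_{x,y}t_{xy}^2\,(y_1y_2-x_1x_2)\langle n_{xs}\rangle .
$$

The sum over $y$ equals $2\varepsilon_x(t_-^2-t_+^2)$, so that

$$
\frac{d^2}{d\tau^2}\langle Q_\uparrow-Q_\downarrow\rangle\bigg|_{\tau=0}=-32\,t'^2\delta\,\langle M\rangle . \tag{8}
$$

This holds for any interaction strength and cloud shape. For the box states constructed in the proof of Theorem 1, $\langle M\rangle\ge m_0N$. The signal is then extensive, whereas it vanishes for the conventional antiferromagnet at $\delta=0$.

***Conclusions & Outlook.—*** We have proved that the Hubbard model with alternating diagonal hopping is an altermagnet at strong coupling and low nonzero temperature once an arbitrarily weak easy-axis interaction is added. We have determined its spin splitting and given a spin-symmetric example with purely on-site interactions.

The thresholds $r_0$, $U_0$, and $\eta_0$ are not explicit, and the range $R$ required by our proof is far larger than experiments would allow. The numerical bounds on $m$ rest on Refs. [8,9]. We have not proved order in the frustrated model at fixed $U$ and $g=0$, nor the existence of the altermagnetic metal. For both problems, Eq. (4) shows that it only remains to establish Néel order.

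## Supplemental Material

### Tilted states

Let $F(\rho')=\operatorname{Tr}\rho'H-T\mathcal S(\rho')$, with $\mathcal S$ the von Neumann entropy. It is minimized by the equilibrium state $\rho$, which at $T=0$ is the uniform mixture of ground states. For $G\ge0$ diagonal in the occupation basis, put $Z=\langle G^2\rangle$ and $\rho_G=G\rho G/Z$. Then

$$
F(\rho_G)-F(\rho)\le T\ln\frac{\|G\|^2}{Z}-\frac{\langle[G,[G,H]]\rangle}{2Z}. \tag{S1}
$$

To see this, compare with $\rho''=\rho^{1/2}G^2\rho^{1/2}/Z$, which has the same spectrum and hence the same entropy as $\rho_G$. Since $\rho$ commutes with $H$, the energy of $\rho_G$ exceeds that of $\rho''$ by the last term of Eq. (S1). Moreover, $\rho''\le(\|G\|^2/Z)\rho$. For $T>0$, operator monotonicity of the logarithm gives

$$
F(\rho'')-F(\rho)=T\operatorname{Tr}\rho''(\ln\rho''-\ln\rho)\le T\ln(\|G\|^2/Z).
$$

For $T=0$, $\rho''$ is itself a ground state. Related localization estimates appear in Refs. [9,15].

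As a first application we recover the known passage from long-range order to spontaneous magnetization [16]. Let $T=0$, let $H$ be symmetric under spin flip, and suppose $\langle M^2\rangle\ge\gamma_0N^2$. Choose $G=\max(M/N,0)$, so that $Z\ge\gamma_0/2$. Each term of $H$ changes $G$ by $O(1/N)$, and the right side of Eq. (S1) is $O(1/N)$. By symmetry and Hölder's inequality,

$$
\operatorname{Tr}\rho_GM=\frac{\langle|M|^3\rangle}{\langle M^2\rangle}\ge N\sqrt{\gamma_0}.
$$

Using $\rho_G$ as a trial state for $H-bM$, whose ground-state energy $E(b)$ is concave, we obtain

$$
\frac{\langle M\rangle_b}{N}\ge\frac{E(0)-E(b)}{bN}\ge\sqrt{\gamma_0}-o(1)\qquad(N\to\infty). \tag{S2}
$$

### Néel order in the checkerboard Heisenberg model

We use the following input, which is Corollary 1.3 of Ref. [9] and rests on the computer-assisted proof of Ref. [8]. Take any translation-invariant state that minimizes the energy density of the nearest-neighbor spin-1/2 Heisenberg antiferromagnet on $\mathbb Z^2$. Average it over spin rotations, the symmetries of the square, and time reversal. Then the measure with Fourier coefficients $\langle S_0^zS_x^z\rangle$ has an atom of weight at least $0.00076$ at $\mathbf Q=(\pi,\pi)$.

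*Gaussian domination.* Both diagonals of a plaquette $p$ carry the same coupling $j_p\in\{j_+,j_-\}$, where $j_\pm=t_\pm^2/t^2$. Every nearest-neighbor bond borders one plaquette of each kind. With $\mathbf S_p$ the total spin of a plaquette and $j_0=1-j_+-j_-$,

$$
H_S=j_0\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y+\sum_p\frac{j_p}{2}\mathbf S_p^2+\text{const}.
$$

Such plaquette decompositions were used by Lieb and Schupp [17]. We assume $j_0\ge1/2$ and follow Ref. [18]. For real $f_x$, define

$$
H_S(f)=H_S-j_0\sum_{\langle xy\rangle}(f_x+f_y)(S_x^z+S_y^z)+\frac{j_0}{2}\sum_{\langle xy\rangle}(f_x+f_y)^2 .
$$

Cut the torus along a bond-bisecting mirror, which is a symmetry of $H_S$, and rotate the spins of one half by $\pi$ about the $y$ axis. Then $-H_S(f)$ takes the form $A\otimes1+1\otimes B+\sum_iC_i\otimes D_i$ with real matrices. Here $C_i$ is a positive multiple of $S^x$, $iS^y$, or $S^z-f$ on a boundary site, or of $S^x$, $iS^y$, or $S^z$ summed over the two left sites of a cut plaquette. The $D_i$ are their counterparts on the right, with $S^z+f$ in place of $S^z-f$.

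For operators of this form, the squared partition function is at most the product of those with $(B,D_i)$ replaced by $(A,C_i)$ and conversely [18]. The ground-state energies thus obey $2E(f)\ge E(f^L)+E(f^R)$. The fields $f^{L,R}$ continue one half of $f$ by reflection with a change of sign, so $f_x+f_y=0$ on the cut bonds.

Choose a minimizer of $E(f)$ with the fewest bonds on which $f_x+f_y\ne0$. Cutting through such a bond would yield a minimizer with fewer of them. Hence there are none, and $E(f)\ge E(0)$ for all $f$.

*Infrared bound.* Let $\phi_x$ be a normalized sine or cosine wave with momentum $\mathbf k\ne\mathbf Q$. Put $X=\sum_x\phi_xS_x^z$ and $d_{\mathbf k}=4+2\cos k_1+2\cos k_2$. Choosing $f=\alpha\phi$ gives

$$
H_S-E\ge j_0d_{\mathbf k}(\alpha X-\alpha^2/2)\qquad\text{for all real }\alpha .
$$

At first order in $\alpha$, $X$ has no matrix elements within the ground space. At second order, $\langle X(H_S-E)^{-1}X\rangle\le1/(2j_0d_{\mathbf k})$. The norm of $[X,[H_S,X]]$ is bounded by a constant. The Cauchy-Schwarz inequality therefore bounds the structure factor of $S^z$ by

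$$
S(\mathbf k)\le \frac{C}{|\mathbf k-\mathbf Q|}, \tag{S3}
$$

uniformly in $L$ and $j_\pm$.

*Stability of the order.* Take any sequence with $L\to\infty$ and $j_\pm\to0$, and average the ground states over translations and the symmetries listed above. This preserves Eq. (S3) and $\langle M^2\rangle$. A subsequence converges locally to a state that minimizes the nearest-neighbor energy density, since the diagonal couplings contribute $O(j_\pm)$ per site.

The measures $N^{-1}\sum_{\mathbf k}S(\mathbf k)\delta_{\mathbf k}$ converge weakly to that of the limit state. Their weight in an open disk of radius $r$ around $\mathbf Q$ therefore has lower limit at least $0.00076$. By Eq. (S3), momenta other than $\mathbf Q$ contribute at most $Cr$. Letting $r\to0$ gives $\liminf\langle M^2\rangle/N^2\ge0.00076$.

It follows that $\langle M^2\rangle\ge0.0007N^2$ for all small $j_\pm$ and all large $L$. Equation (S2) gives $m_H\ge\sqrt{0.0007}>0.026$, which proves Theorem 1(a).

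### Strong-coupling limit

Let $e(b)$ and $e_S(b)$ be the ground-state energies per site of $H_0-bM$ and $H_S-bM$ in the thermodynamic limit. For fixed $\tilde b>0$ and $b=\tilde bJ$, we claim that

$$
\lim_{U\to\infty}\frac{e(0)-e(b)}{b}=\frac{e_S(0)-e_S(\tilde b)}{\tilde b}\ge m_H , \tag{S4}
$$

uniformly in $|\mu|\le U/4$. The inequality follows from concavity. A related comparison for the unfrustrated model is given in Ref. [19].

Put $q_x=(n_x-1)^2$ and $w=\sum_y|t_{xy}|$. Up to a constant, the on-site energy is $Uq_x/2-\mu(n_x-1)$. The hopping term $\mathcal T_{xy}$ of a bond has norm at most $2|t_{xy}|$. It has no matrix elements between states in which both sites are singly occupied. The Cauchy-Schwarz inequality thus gives, for every $\xi>0$,

$$
\pm\mathcal T_{xy}\le|t_{xy}|\left[\xi(q_x+q_y)+4/\xi\right].
$$

Tile the lattice with squares of even side $p$. Apply this bound to the bonds between squares, with $\xi=\alpha U/w$ and $0<\alpha<1/4$. Then $H_0$ is bounded below by decoupled squares with repulsion $U'=(1-2\alpha)U$, minus $8w^2N/(\alpha Up)$. An upper bound with $U'=U$ follows from products of ground states of the squares with definite particle numbers.

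At fixed $p$, second-order degenerate perturbation theory applies. Up to a constant and an error $O(t^3/U^2)$, the lowest energy of a square is that of

$$
\sum_{\{x,y\}}\frac{4t_{xy}^2}{U'}\left(\mathbf S_x\cdot\mathbf S_y-\tfrac14\right)-bM .
$$

Dividing by $J$ and taking $U\to\infty$, then $p\to\infty$, then $\alpha\to0$ proves Eq. (S4).

### Peierls argument

*Parameters.* Fix $m_0<m_1<m_2<m_H$ and $0<\nu<\min(m_1,m_2-m_1)$. Put

$$
\gamma=(m_1-\nu)\min(m_1-\nu,\;m_2-m_1-\nu)<\tfrac14 .
$$

Choose an integer $K\ge32/\gamma$ and assume $T\le\gamma g/12$. Divide the lattice into boxes $i$ of even side $\ell$, and set

$$
R=K\ell,\qquad u=g\ell^2/K^2,\qquad \sigma_i=\ell^{-2}\sum_{x\in i}\hat m_x .
$$

An ordered pair of boxes at distance less than $K$, including $i=j$, contributes $-u\sigma_i\sigma_j$ to $H_g$. A pair at distance $K$ contributes an operator of norm at most $u/4$. More distant pairs do not interact.

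Let $H_{\rm box}$ be the restriction of $H_0$ to a box, with lowest eigenvalue $E_\ell$. Apply Eq. (S4) with $b=\gamma g/2$, which fixes $U_0(\lambda)$. For $U\ge U_0$ and all large $\ell$, a ground state of $H_{\rm box}-bM$ has $\langle\sigma\rangle\ge m_2$. Its Hubbard energy is at most $E_\ell+b\ell^2/2$. Taking it to have definite particle number and mixing it with its spin-flipped copy, we obtain a state $\varphi$ with

$$
\langle\sigma\rangle_\varphi=m_2,\qquad \langle H_{\rm box}\rangle_\varphi\le E_\ell+\gamma g\ell^2/4 . \tag{S5}
$$

We work in a large square of boxes with open boundary conditions for the hopping. Outside it, we freeze $\hat m_x=1/2$ in $H_g$. The $\sigma_i$ commute and so have a joint probability distribution in the equilibrium state.

*Contours.* A box has type $+$ if $\sigma_i\ge m_1$, type $-$ if $\sigma_i\le-m_1$, and type $0$ otherwise. It is *good* if all boxes within distance $K$ have the same nonzero type, and *bad* otherwise. Boxes that share an edge or a corner count as adjacent. A contour $\Gamma$ is a connected component of the bad boxes, and $\bar\Gamma$ is the set of boxes within distance $K$ of $\Gamma$.

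We use a standard fact [20], which follows from the unicoherence of the plane. If a set of boxes is connected and $A$ is a component of its complement, then the boxes of $A$ adjacent to the set form a connected set.

For a contour these boundary boxes are good, so they share one type, which we call the label of $A$. Every box of $A\cap\bar\Gamma$ lies within distance $K$ of such a boundary box and has this type too. We consider only contours whose unbounded complementary component has label $+$. A component labeled $-$ then contains no frozen box, since a path of frozen boxes leading outward would reach a boundary box of type $+$.

Fix such a contour and the types on $\bar\Gamma$, and let $P$ be the probability of these types. We show that for any given $\kappa$ and all sufficiently large $\ell$,

$$
P\le e^{-\kappa|\bar\Gamma|}. \tag{S6}
$$

For $i\in\bar\Gamma$, let $0\le\chi_i(\sigma_i)\le1$ be a function with slope at most $1/\nu$. It equals one on the interval of the prescribed type and vanishes at distance $\nu$ or more from that interval. Put $\Xi=\sum_{i\in\bar\Gamma}(1-\chi_i)$.

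*Removing a contour.* Let $\Gamma_0$ be the set of type-$0$ boxes of $\Gamma$. Let $D$ consist of the type-$-$ boxes of $\Gamma$ and all components labeled $-$. Define a quantum channel $\Phi$ that flips all spins in $D$ and replaces the state of each box of $\Gamma_0$ by $\varphi$. We apply it only to states that commute with fermion parity.

Call a pair of boxes *active* if one member is in $\Gamma_0$ or exactly one member is in $D$. Only active pairs change their mutual energy. An active pair at distance at most $K$ lies in $\bar\Gamma$: either a member is in $\Gamma$, or the members lie in different components and a shortest path between them crosses $\Gamma$. Within $\bar\Gamma$, the set $D$ consists of exactly the boxes of type $-$.

Let $\mathcal N$ be the number of active ordered pairs at distance less than $K$. Then

$$
\mathcal N\ge K^2|\Gamma_0|,\qquad \mathcal N\ge\frac{|\Gamma|}{(2K+1)^2}\ge\frac{|\bar\Gamma|}{(2K+1)^4}. \tag{S7}
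$$

The second bound holds because every bad box lies within distance $K$ of a type-$0$ box or of two adjacent boxes of opposite type.

The change in free energy has four contributions.

1. *Active pairs at distance less than $K$.* Suppose $\chi>0$ on both boxes. A pair of opposite types gains at least $2u(m_1-\nu)^2$. A pair with one box of type $0$ gains at least $u(m_2-m_1-\nu)(m_1-\nu)$. A pair of type-$0$ boxes gains at least $u[m_2^2-(m_1+\nu)^2]$, which also holds for $i=j$ because $\langle\sigma^2\rangle_\varphi\ge m_2^2$. Each gain is at least $\gamma u$. If $\chi=0$ on a box, each of its at most $8K^2$ ordered pairs falls short of this by at most $u$. As an operator, the total gain is therefore at least $\gamma u\mathcal N-8g\ell^2\,\Xi$.

2. *Active pairs at distance $K$.* Let $n(d)$ count the active pairs with displacement $d$. If $(i,j)$ is active, then so is $(i,l)$ or $(l,j)$ for every box $l$. Hence $n(d)\le n(d')+n(d-d')$. For $|d|=K$ there are at least $(K-1)^2$ choices of $d'$ with $|d'|,|d-d'|<K$, and averaging over them gives $n(d)\le2\mathcal N/(K-1)^2$. There are $8K$ such displacements, and each pair loses at most $u/2$. The loss is at most $16u\mathcal N/K\le\gamma u\mathcal N/2$.

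3. *Hubbard energy.* The spin flip leaves each $H_{\rm box}$ invariant. By Eqs. (S5) and (S7), the replacements cost at most $\gamma g\ell^2|\Gamma_0|/4\le\gamma u\mathcal N/4$. Hopping between different boxes changes only within $\bar\Gamma$ and costs at most $Cw\ell|\bar\Gamma|$.

4. *Entropy.* By subadditivity, $\Phi$ lowers the entropy by at most $\ell^2|\Gamma_0|\ln4$. This costs at most $\gamma u\mathcal N/8$.

Since $F(\Phi\rho')\ge F(\rho)$, these estimates give

$$
F(\rho')-F(\rho)\ge\left(c_Kg\ell^2-Cw\ell\right)|\bar\Gamma|-8g\ell^2\operatorname{Tr}\rho'\Xi,\qquad c_K=\frac{\gamma}{8K^2(2K+1)^4}. \tag{S8}
$$

*Probability of a contour.* Suppose that Eq. (S6) fails. Take $\rho'=\rho_G$ with $G=e^{-a\Xi/2}$ and $a=16\kappa/c_K$. Then $\|G\|\le1$ and $Z\ge P>e^{-\kappa|\bar\Gamma|}$. Convexity of $\ln\langle e^{-a\Xi}\rangle$ in $a$ gives

$$
\operatorname{Tr}\rho_G\Xi\le a^{-1}\ln(1/Z)\le c_K|\bar\Gamma|/16 .
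$$

The last term of Eq. (S1) is at most $\tfrac12\|G^{-1}[G,[G,H]]G^{-1}\|$. Only hopping terms that touch $\bar\Gamma$ contribute, and their amplitudes sum to at most $2w\ell^2|\bar\Gamma|$. One hop changes $\Xi$ by at most $1/(\nu\ell^2)$. Its matrix elements are therefore multiplied by at most $4\sinh^2[a/(4\nu\ell^2)]$, which is below $a^2/(\nu^2\ell^4)$ for large $\ell$. Combining Eqs. (S1) and (S8) yields

$$
\tfrac12c_Kg\ell^2-Cw\ell\le T\kappa+\frac{wa^2}{\nu^2\ell^2}.
$$

This is false for large $\ell$, independently of the contour and the volume. Equation (S6) follows.

*Magnetization.* Suppose box $i$ is not of type $+$. It then lies outside the unbounded cluster of good boxes, all of which have type $+$. The boundary of the complementary component containing $i$ is connected and consists of bad boxes. Thus a contour with outer label $+$ contains or surrounds $i$.

There are at most $(n+1)22^n$ such contours with $n$ boxes, and at most $3^{|\bar\Gamma|}$ assignments of types for each. For $\kappa>\ln66$, the probability that $i$ is not of type $+$ is therefore at most

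$$
\sum_{n\ge1}(n+1)(66e^{-\kappa})^n .
$$

Choose $\kappa$ so that this is below $m_1-m_0$, and then choose $\ell$. We obtain $\langle\sigma_i\rangle\ge m_0$ for every box, and hence $\langle M\rangle\ge m_0N$.

This Hamiltonian differs from the periodic one by boundary terms of norm $O(L)$. Using its equilibrium state as a trial state shows that the free energy per site obeys $f(b)\le f(0)-bm_0$ in the thermodynamic limit. Concavity gives $m\ge m_0$. This proves Theorem 1(b) with $c=\gamma/12$.

### Spectral moments

On odd operators define the inner product $(X|Y)=\langle\{Y,X^\dagger\}\rangle$. Let $\mathcal LX=[X,H-bM]$, with the $\mu$ term omitted. Because the state is stationary, $\mathcal L$ is self-adjoint, and $A_s(\mathbf k,\cdot)$ is its spectral measure in the unit vector $c_{\mathbf ks}$. All moments are bounded uniformly in $L$, since $H$ has finite range, so they converge in the limits considered. We drop terms of order $b$.

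*Second moment.* With $h_{xy}=-t_{xy}$ and $W_{xs}=U(n_{x,-s}-\tfrac12)$,

$$
\mathcal Lc_{xs}=a_x+[c_{xs},H_g],\qquad a_x=\sum_yh_{xy}c_{ys}+W_{xs}c_{xs}.
$$

Since $W_{xs}^2=U^2/4$,

$$
(a_y|a_x)=(h^2)_{xy}+h_{xy}\left(\langle W_{xs}\rangle+\langle W_{ys}\rangle\right)+\tfrac14U^2\delta_{xy}.
$$

The spin dependence enters only through $\langle W_{x\uparrow}-W_{x\downarrow}\rangle=-2Um\varepsilon_x$. Only diagonal bonds contribute to

$$
\frac1N\sum_{x,y}e^{-i\mathbf k\cdot(x-y)}h_{xy}(\varepsilon_x+\varepsilon_y)=-8t'\delta\sin k_1\sin k_2 ,
$$

and Eq. (4) follows.

For $g>0$ we use the Schur bound. If $\sum_y|(O_x|O_y)|\le B^2$ for all $x$, then the normalized Fourier sum of the $O_x$ has norm at most $B$. With $B_x=\sum_{|y-x|\le R}\hat m_y$,

$$
[c_{xs},H_g]=-\frac{gs\varepsilon_x}{2R^2}\{c_{xs},B_x\}.
$$

This operator has norm $O(g)$. Moving $c^\dagger_{ys}$ through $B_x$ shifts $B_x$ by $\pm1/2$ if $|x-y|\le R$, and does nothing otherwise. The inner products for $x\ne y$ are therefore $O(g^2/R^2)$ within range $R$ and zero beyond it. The Fourier sum has norm $O(g)$, which changes the second moment by $O(Ug)$.

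*Hubbard bands.* Split $c_{xs}$ into $c^+_{xs}=n_{x,-s}c_{xs}$ and $c^-_{xs}=(1-n_{x,-s})c_{xs}$. Their commutators with the on-site repulsion are $\pm(U/2)c^\pm_{xs}$. Their commutators with the hopping are local odd operators of norm $O(w)$, and those with $H_g$ are bounded as above. Hence $\|(\mathcal L\mp U/2)c^\pm_{\mathbf ks}\|\le C(w+g)$. Using $\big||\omega|-U/2\big|\le|\omega\mp U/2|$ and the triangle inequality,

$$
\int d\omega\,(|\omega|-U/2)^2A_s\le C(w+g)^2 .
$$

Integrating the identity

$$
|\omega|=\frac U4+\frac{\omega^2}{U}-\frac{(|\omega|-U/2)^2}{U}
$$

against $A_\uparrow-A_\downarrow$ gives Eq. (5), because $g\le J$.

### Cubic superlattice

We use Theorem 1.4 of Ref. [9]. There are $\eta_0>0$ and $U_0$ such that the following holds for every pattern of nearest-neighbor hoppings in $[t(1-\eta_0),t(1+\eta_0)]$ on even three-dimensional tori, and every $U\ge U_0$. The half-filled ground state satisfies

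$$
\liminf_{L\to\infty}N^{-2}\Big\langle\Big(\sum_x\varepsilon_x\mathbf S_x\Big)^2\Big\rangle\ge(0.06)^2 .
$$

The ground state is a unique singlet [21], so one third of this weight lies in the $z$ component. Equation (S2), applied in the half-filled sector, gives $m\ge0.06/\sqrt3>0.034$.

The two mirrors combined with spin flip, together with the translation by $(1,0,1)$, relate all sites. Thus $\langle n_x\rangle=1$ and $\langle S^z_x\rangle=m\varepsilon_x$. The mirrors also make $A_\uparrow-A_\downarrow$ odd in both $k_1$ and $k_2$. We therefore need the third moment only between sites with $x_1\ne y_1$ and $x_2\ne y_2$.

Write $\mathcal Lc_{xs}=\sum_y\tilde h_{xy}c_{ys}+f_x$, where

$$
\tilde h_{xy}=h_{xy}+\delta_{xy}\langle W_{xs}\rangle,\qquad f_x=(W_{xs}-\langle W_{xs}\rangle)c_{xs}.
$$

The $f_x$ are orthogonal to all $c_{ys}$, and $v_{xy}=(f_y|f_x)$ is diagonal. The matrix of third moments is

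$$
\tilde h^3+\tilde hv+v\tilde h+(f|\mathcal L|f).
$$

The last three terms vanish unless the two sites coincide or are nearest neighbors. For the last one, this is because $\mathcal Lf_x$ is an odd operator supported on $x$ and its neighbors.

In $\tilde h^3$, the only relevant spin-dependent terms contain two hops $x\to z\to y$ and one factor $\langle W\rangle$. Since $\varepsilon_x+\varepsilon_z+\varepsilon_y=\varepsilon_x$, the difference between the two spins is $-2Um\,\varepsilon_x(h^2)_{xy}$. From Eq. (6),

$$
(h^2)_{x,\,x+e_1\pm e_2}=2t^2\left[1+\eta(-1)^{x_1+x_3}\right]\left[1\pm\eta(-1)^{x_2}\right].
$$

Multiplied by $\varepsilon_x$ and averaged over $x$, this equals $\pm2\eta^2t^2$. Summing over the four diagonal displacements gives $-8\eta^2t^2\sin k_1\sin k_2$. Multiplying by $-2Um$ proves Eq. (7) and Theorem 2.

## References

[1] L. Šmejkal, J. Sinova, and T. Jungwirth, Phys. Rev. X **12**, 031042 (2022).

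[2] A. Mazurenko *et al.*, Nature **545**, 462 (2017); H.-J. Shao *et al.*, Nature **632**, 267 (2024).

[3] P. Das, V. Leeb, J. Knolle, and M. Knap, Phys. Rev. Lett. **132**, 263402 (2024), arXiv:2312.10151.

[4] E. Langmann and J. Lenells, arXiv:2506.16503; *Altermagnetism and beyond in the $t$-$t'$-$\delta$ Fermi-Hubbard model*, arXiv:2503.08362; S. Chakraborty, M. Kumar, and A. Paramekanti, arXiv:2611.26725.

[5] L. Lanzini, P. Das, and M. Knap, arXiv:2506.03263; M. Daghofer, K. Wohlfeld, and J. van den Brink, arXiv:2506.03261.

[6] P. Werner, F. Petocchi, and S. A. A. Ghorashi, arXiv:2611.35336.

[7] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[8] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[9] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[10] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **96**, 545 (1999).

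[11] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); M. Cassandro and E. Presutti, Markov Process. Relat. Fields **2**, 241 (1996); A. Bovier and M. Zahradník, J. Stat. Phys. **87**, 311 (1997).

[12] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).

[13] X. Zhu *et al.*, Phys. Rev. Lett. **134**, 166701 (2025).

[14] P. T. Brown *et al.*, Nat. Phys. **16**, 26 (2020).

[15] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); C. Yin and A. Lucas, arXiv:2603.13212.

[16] T. A. Kaplan, P. Horsch, and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989); T. Koma and H. Tasaki, Commun. Math. Phys. **158**, 191 (1993).

[17] E. H. Lieb and P. Schupp, Phys. Rev. Lett. **83**, 5362 (1999).

[18] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

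[19] T. Miyao, arXiv:2605.30663.

[20] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 7.

[21] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
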